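\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{Isolating the Gluon Sivers Function in Photoproduction of $J/\psi$ and Jet at the EIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a single spin asymmetry in back-to-back $ep^\uparrow\to J/\psi+\mathrm{jet}+X$ that equals the ratio of the gluon Sivers function to the unpolarized gluon TMD in impact parameter space. Given leading-power TMD factorization for a narrow jet, the equality holds to all orders in $\alpha_s$. The hard functions, the NRQCD matrix elements, the anisotropic soft radiation and the Collins-Soper kernel cancel, and neither linearly polarized gluons nor quarks contribute. The asymmetry is a Fourier transform of the momentum imbalance along the directions at $45^\circ$ to the $J/\psi$, with a jet weight calibrated in lepton-jet events. We show that this choice of directions is unique. We also obtain in closed form the one-loop term by which the usual Bessel-weighted asymmetry misses the ratio.
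\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The Sivers function \cite{Sivers} correlates the transverse spin of a proton with the transverse momentum of its unpolarized partons. It is one of the transverse momentum dependent distributions (TMDs), and its gluon version \cite{MR} is a main target of the electron-ion collider (EIC). Little is known about the gluon Sivers function (GSF). The Burkardt sum rule \cite{Burkardt} ties its first moment to that of the quarks, and fits to RHIC data in the generalized parton model suggest that it is small \cite{fit1,fit2}. Its measurement therefore needs an observable to which other, possibly larger, distributions do not contribute.

Kishore, Mukherjee and Rajesh \cite{KMR} proposed the photoproduction of a back-to-back $J/\psi$ and jet for this purpose. At lowest order in non-relativistic QCD (NRQCD) \cite{BBL} they estimated an asymmetry of a few percent. They observed numerically that the quark channel is small and that the result is insensitive to the long distance matrix elements (LDMEs). For electroproduction, D'Alesio et al.\ \cite{DMPT} found that the asymmetry is a ratio of gluon TMDs at lowest order, when quarks and soft radiation are left out. The most recent study, by Jana, Mukherjee and Rajesh \cite{JMR}, includes TMD evolution at next-to-leading logarithmic accuracy. It omits final state soft radiation and linearly polarized gluons, and it finds a weak LDME dependence that does not cancel.

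Soft radiation from the final state is not azimuthally symmetric \cite{Hatta}. Maxia and Yuan \cite{MY} showed that in $J/\psi$-jet production it also differs strongly between the color singlet (CS) and color octet (CO) channels. In unpolarized dijet production, this anisotropy mixes unpolarized and linearly polarized gluons \cite{Hatta,Caucal}. Factorization formulas with an angle-dependent soft function exist for dijets and heavy quark pairs \cite{dC,KRST}. Their latest application to the GSF \cite{EGS} neglects linearly polarized gluons and depends strongly on the evolution kernel. The anisotropy also reshapes the quark spin asymmetries in lepton-jet production \cite{KXZZ}. Lin and Zhou \cite{LZ} reduce its effect on measurements of linear polarization by replacing the imbalance with a hadronic recoil. In semi-inclusive DIS, where the soft factor is isotropic, Boer et al.\ \cite{BGMP} showed that Bessel weights cancel it completely. As we will see, those weights do not isolate the GSF in the present process.

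In this work we give an asymmetry for which the cancellation is complete. The use of a ratio in impact parameter space is due to Ref.~\cite{BGMP}. We add two elements. A projection on fixed directions removes linearly polarized gluons for any soft function. A jet weight removes the quark channel; it is related in spirit to the statistical separation of quark and gluon jets \cite{MT}. Like all the studies of this process cited above, we assume TMD factorization and do not prove it. Section~\ref{sec2} derives the asymmetry, and section~\ref{sec3} discusses its uniqueness and range of validity. TMD evolution is treated in section~\ref{sec4}. Sections~\ref{sec5} and \ref{sec6} contain numerical results and the conclusion.

\section{Sivers Asymmetry}\label{sec2}

We study the reaction
\begin{equation}
e(l)+p^\uparrow(P)\to e(l')+J/\psi(P_\psi)+\mathrm{jet}(P_j)+X ,
\end{equation}
mediated by a direct quasi-real photon. The proton moves along $\hat{\bm z}$ and the photon along $-\hat{\bm z}$. The electron beam is unpolarized, and the azimuth of the scattered electron is averaged over. The jet is defined by a longitudinally boost-invariant algorithm of radius $R\ll1$.

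The imbalance $\bm q_\perp=\bm P_{\psi\perp}+\bm P_{j\perp}$ is much smaller than $\bm K_\perp\simeq\bm P_{\psi\perp}\simeq-\bm P_{j\perp}$. In each event we take $\hat{\bm x}$ along $\bm K_\perp$ and $\hat{\bm y}=\hat{\bm z}\times\hat{\bm x}$. The transverse spin of the proton is $\bm S=(\cos\phi_S,\sin\phi_S)$. The parton momentum fraction $x$ and the other hard variables are defined in appendix~\ref{ap1}.

Let $d\sigma[w]$ count each event with a weight $w$ that depends on the energy flow inside the jet and is invariant under rotations about the jet axis. At fixed hard variables we define
\begin{equation}
\tilde\sigma[w](\bm b,\bm S)=\int d^2\bm q_\perp\,e^{i\bm b\cdot\bm q_\perp}\frac{d\sigma[w]}{d^2\bm q_\perp},
\qquad \bm b=b\,(\cos\phi,\sin\phi).
\end{equation}
Our assumption is the leading-power factorization formula
\begin{equation}\label{fact}
\tilde\sigma[w]=\cJ_g[w](b_x)\sum_\nu \cS_\nu(\bm b)\,\mathrm{Tr}\big[H_\nu\,\Phi_g(x,\bm b,\bm S)\big]
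+\cJ_q[w](b_x)\sum_{q,\nu}\cS_{q\nu}(\bm b)\,H_{q\nu}\,\Phi_q(x,\bm b,\bm S).
\end{equation}
Here $\nu$ labels the states of the $c\bar c$ pair and the color structures, and $q$ runs over the light quarks and antiquarks. The factors have the following properties.
\begin{itemize}
\item[(a)] The hard functions do not depend on $\bm b$ and may be taken to any order in $\alpha_s$. $H_\nu$ is a $2\times2$ matrix in the polarization of the incoming gluon, with all other polarizations summed.
\item[(b)] The factors $\cS$ contain the wide-angle soft radiation and the LDMEs, or the shape functions that replace them \cite{shape}. They carry no spin indices and do not depend on $\bm S$. Otherwise they are arbitrary complex functions of the vector $\bm b$, perturbative or not.
\item[(c)] The factors $\cJ$ contain all radiation close to the jet, including its non-global correlations \cite{narrow}. They are linear in $w$, carry no spin indices, and depend on $\bm b$ only through its component along the jet. $\cJ_q$ is common to the light flavors and also describes a narrow jet in lepton-jet production \cite{LRVY}.
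\end{itemize}
This is the structure of the formulas in Refs.~\cite{MY,dC,EGS}, and the evolved cross sections of Refs.~\cite{KMR,JMR} are special cases of it. The correlators $\Phi$ have future-pointing gauge links, so the GSF is of the Weizs\"acker-Williams type \cite{DMPT}.

We first fix the form of $H_\nu$. All hard momenta lie in the $xz$ plane, so the reflection $y\to-y$ leaves them unchanged. It is a symmetry of QCD and QED, and it reverses $H_\nu^{xy}$ and $H_\nu^{yx}$. These elements therefore vanish to all orders, absorptive parts included:
\begin{equation}\label{H}
H_\nu=A_\nu\,\bm 1+B_\nu\,\mathrm{diag}(1,-1).
\end{equation}

The gluon correlator is simplest in the basis $\hat{\bm b}=\bm b/b$, $\hat{\bm n}=\hat{\bm z}\times\hat{\bm b}$. Let $\tau_i$ be the Pauli matrices in this basis, and write $S_b=\bm S\cdot\hat{\bm b}$ and $S_n=\bm S\cdot\hat{\bm n}$. Under the reflection $\hat{\bm n}\to-\hat{\bm n}$, the quantities $\bm 1$, $\tau_3$ and $S_n$ are even, while $\tau_1$, $\tau_2$ and $S_b$ are odd. (Recall that $\bm S$ is an axial vector.) The most general invariant correlator is thus
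\begin{equation}\label{Phi}
\Phi_g=\tfrac12\Big\{(f+iS_nf_T)\,\bm 1+(h+iS_nh_n)\,\tau_3+iS_b\,(h_b\,\tau_1+g\,\tau_2)\Big\}.
\end{equation}
The six coefficients depend on $x$ and $b$. They are real because $\Phi_g(-\bm b)=\Phi_g(\bm b)^\dagger$. In the notation of Refs.~\cite{MR,DMPT}, $h$ is the transform of $h_1^{\perp g}$, $g$ is that of $g_{1T}^g$, and $h_n$, $h_b$ are combinations of the transforms of $h_1^g$ and $h_{1T}^{\perp g}$. The other two coefficients are
\begin{equation}\label{fdef}
f=2\pi\int_0^\infty dk\,k\,J_0(bk)\,f_1^g(x,k),\qquad
f_T=-\frac{2\pi}{M_p}\int_0^\infty dk\,k^2J_1(bk)\,f_{1T}^{\perp g}(x,k),
\end{equation}
in the Trento convention. The quantity that we want to measure is
\begin{equation}
\cR(x,b)=\frac{f_T(x,b)}{f(x,b)} .
\end{equation}
Up to a factor $-b$, it is the $x$-dependent gluon analogue of the generalized Sivers shift of Ref.~\cite{Musch}. For quarks, parity and chirality conservation in the hard part leave only $\Phi_q=f^q+iS_nf_T^q$.

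In the new basis, the matrix $\mathrm{diag}(1,-1)$ of Eq.~\eqref{H} becomes $\tau_3\cos2\phi-\tau_1\sin2\phi$. Taking the trace in Eq.~\eqref{fact} gives $\tilde\sigma=F_U+iS_nF_n+iS_bF_b$, with
\begin{align}
F_U&=\cA\,f+\cB\,h\cos2\phi+\sum_q\cQ_q\,f^q,\nonumber\\
F_n&=\cA\,f_T+\cB\,h_n\cos2\phi+\sum_q\cQ_q\,f^q_T,\label{F}\\
F_b&=-\cB\,h_b\sin2\phi ,\nonumber
\end{align}
where
\begin{equation}
\cA=\cJ_g[w]\sum_\nu A_\nu\cS_\nu,\qquad
\cB=\cJ_g[w]\sum_\nu B_\nu\cS_\nu,\qquad
\cQ_q=\cJ_q[w]\sum_\nu H_{q\nu}\cS_{q\nu}.
\end{equation}
Bessel weighting averages Eq.~\eqref{F} over $\phi$. Since $\cB$ itself depends on $\phi$, this average does not remove $h$ and $h_n$. However, both are multiplied by an explicit $\cos2\phi$, whose zeros no soft factor can move. We therefore evaluate the transform at the four diagonal points
\begin{equation}\label{diag}
\bm b=(\pm\beta,\pm\beta),\qquad \beta=b/\sqrt2 .
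\end{equation}

To remove the quarks, we use the fact that the incoming parton and the jet are of the same type in Eq.~\eqref{fact}. Choose a real jet observable $O$. Measure it in back-to-back lepton-jet events in DIS, with the same $R$ and with the lepton transverse momentum in the role of $\bm K_\perp$. At leading power this sample contains only quark jets. By (c), all factors except $\cJ_q$ cancel in
\begin{equation}\label{lambda}
\lambda(\beta,K_\perp)\equiv\frac{\int d\sigma_{ej}\,O\,e^{i\beta q_x}}{\int d\sigma_{ej}\,e^{i\beta q_x}}
=\frac{\cJ_q[O](\beta)}{\cJ_q[1](\beta)} .
\end{equation}
We take $w=O-\lambda$ at $b_x=\beta$ and $w=O-\lambda^*$ at $b_x=-\beta$. Then $\cJ_q[w]=0$, and every $\cQ_q$ vanishes. No calibration on gluon jets is needed, because $\cJ_g[w]$ will cancel. It only has to be nonzero.

An example is $O=m_j^2/(K_\perp R)^2$, with $m_j$ the jet mass. Its lowest-order mean is $3C_F\alpha_s/(8\pi)$ for quark jets and $(7C_A+n_fT_R)\alpha_s/(20\pi)$ for gluon jets \cite{Salam}. For $n_f=3$ the ratio of the two is $9/4$, so $\cJ_g[w]\neq0$.

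With these two choices, Eq.~\eqref{F} reduces to $F_U=\cA f$ and $F_n=\cA f_T$. Hence
\begin{equation}\label{point}
F_n=\cR(x,b)\,F_U
\end{equation}
at each diagonal point and for all values of the hard variables.

It remains to express this through event averages. Write
\begin{equation}
\langle X\rangle_\pm=\int X\,(d\sigma^\uparrow\pm d\sigma^\downarrow).
\end{equation}
The integral covers $\bm q_\perp$, the full range of $\phi_S$, and any region of the hard variables at fixed $x$. The $\phi_S$ averages of $S_n^2$ and $S_nS_b$ are $1/2$ and $0$. Equation~\eqref{point} then gives
\begin{equation}
\big\langle-2iS_n\,w\,e^{i\bm b\cdot\bm q_\perp}\big\rangle_-=\cR\,\big\langle w\,e^{i\bm b\cdot\bm q_\perp}\big\rangle_+ .
\end{equation}
We average this over the points \eqref{diag}, using $S_n=(S_yb_x-S_xb_y)/b$, and define real weights $C$ and $D$ by
\begin{equation}
C+iD=(O-\lambda)\,e^{i\beta q_x}.
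\end{equation}
This yields our main result, the diagonal asymmetry
\begin{equation}\label{main}
\boxed{\;A_D\equiv\sqrt2\;\frac{\big\langle S_y\,D\cos\beta q_y-S_x\,C\sin\beta q_y\big\rangle_-}{\big\langle C\cos\beta q_y\big\rangle_+}
=\frac{f_T(x,b)}{f(x,b)}\;}
\end{equation}
valid whenever the denominator is nonzero. The left side contains only measured quantities. The right side contains no hard function, LDME, soft factor, jet function, quark TMD or linearly polarized gluon TMD.

If the quark channel is negligible, one can set $C=\cos\beta q_x$ and $D=\sin\beta q_x$ and skip the calibration. The same simple form applies to heavy-flavor dijets \cite{KRST}, since Eqs.~\eqref{H} and \eqref{Phi} use nothing specific to charmonium.

\section{Uniqueness and Range of Validity}\label{sec3}

We now show that the diagonal directions are the only ones that work. Suppose that the quark channel has been removed. At fixed $b$, the most general ratio of a spin-dependent to a spin-averaged moment is
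\begin{equation}
\frac{\int F_n\,d\mu_n+\int F_b\,d\mu_b}{\int F_U\,d\mu_U},
\end{equation}
where the $\mu$'s are measures in $\phi$. By reflection symmetry we may take them on $0\le\phi\le\pi$. We require the ratio to equal $f_T/f$ for all TMDs and all soft factors. After cross-multiplying, the monomials $ff_T$, $fh_n$, $f_Th$ and $fh_b$ must cancel separately:
\begin{equation}
\int\cA\,(d\mu_n-d\mu_U)=\int\cB\cos2\phi\,d\mu_n=\int\cB\cos2\phi\,d\mu_U=\int\cB\sin2\phi\,d\mu_b=0 .
\end{equation}
The $B_\nu$ do not all vanish (appendix~\ref{ap2}). The functions allowed by $\cS(-\bm b)=\cS(\bm b)^*$ span all complex functions of $\phi$ on this interval. It follows that $\mu_n=\mu_U$, and that this measure is supported where $\cos2\phi=0$. The measure $\mu_b$ is supported where $F_b$ vanishes, so it contributes nothing. Every solution is therefore a combination of the relations \eqref{point}.

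The other directions provide a test. Eliminating $\cA$ and $\cB$ from the gluon terms of Eq.~\eqref{F}, we find
\begin{equation}\label{lin}
(F_n-\cR F_U)\sin2\phi+\kappa\,F_b\cos2\phi=0,\qquad \kappa=\frac{h_n-\cR h}{h_b},
\end{equation}
for $h_b\ne0$. Three measured complex functions of $\phi$ and of the hard variables must satisfy one linear relation, with two real coefficients that depend only on $x$ and $b$.

Without input on $\cA$ and $\cB$, these two coefficients are all that the data at a given $x$ and $b$ determine. To see this, put $\cA'=\cA f+\cB h\cos2\phi$ and $\cB'=\cB h_b$, which are again arbitrary functions. Then $F_U=\cA'$, $F_n=\cR\cA'+\kappa\cB'\cos2\phi$ and $F_b=-\cB'\sin2\phi$, and no other combination of TMDs appears.

Property (b) needs a comment when $q_\perp$ is comparable to the momenta in the bound state, where soft transitions of the pair become important \cite{shape,CV}. It still holds for $S$-wave pairs at leading order in the velocity: a $^1S_0$ pair has no spin, and the spin of a $^3S_1$ pair is conserved. The transition of a $P$-wave pair, however, can depend on its orbital polarization $l$. Then $\cS_\nu H_\nu$ is replaced by $\sum_{ll'}\cS^{ll'}(\bm b)H_{ll'}$. On the diagonals $\tau_3$ is purely off-diagonal in the $xy$ basis, so $h$ and $h_n$ re-enter only through
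\begin{equation}
G_{ll'}=H^{xy}_{ll'}+H^{yx}_{ll'}=G_{l'l}^* .
\end{equation}

This term can be cancelled without knowing $\cS^{ll'}$. Weight the events with a function of the $J/\psi\to\ell^+\ell^-$ decay angles and of the electron azimuth $\phi_e$, even under $y\to-y$ in each. Four such decay structures, multiplied by $1$ or $\cos2\phi_e$, span an eight-dimensional real space. All these weights keep the $S$-wave hard matrices diagonal. Reflection symmetry allows only $G_{xy}$, $G_{zy}$ and their conjugates. Setting them to zero imposes four real linear conditions, which involve only hard functions. At any given order in $\alpha_s$ there is thus a space of weights, of dimension at least four, for which Eq.~\eqref{point} holds with arbitrary $\cS^{ll'}$. At Born level the amplitudes are relatively real, so only two conditions remain and the decay angles suffice. We have not computed these weights or the size of the resulting denominator.

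Two practical points remain. First, the $\bm q_\perp$ integral has to be cut off. Insert a smooth function $\chi(q_\perp/q_c)$ of compact support that equals one near the origin. This convolves $\tilde\sigma$ with a rapidly decreasing kernel of width $1/q_c$, which has unit integral and vanishing higher moments. By Taylor's theorem, the change at any point where $\tilde\sigma$ is smooth falls faster than every power of $1/q_c$.

Second, if the electron is not tagged, the transverse momentum of the photon becomes part of $\bm q_\perp$. For unpolarized photons this produces one more common factor, which cancels. The linear polarization of the photon enters with the weight $J_2(bk_{\gamma\perp})\le b^2Q^2/8$. With a flux $\propto dQ^2/Q^2$, we estimate its relative size to be at most about $b^2Q^2_{\max}/[8\ln(Q^2_{\max}/Q^2_{\min})]$. This is about $1\%$ for $b=1$ GeV$^{-1}$ and $Q^2_{\max}=1$ GeV$^2$. It affects $A_D$ only when multiplied by a linearly polarized gluon TMD.

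\section{TMD Evolution}\label{sec4}

The ultraviolet and rapidity divergences of a TMD belong to its operator and do not depend on the spin of the proton. All coefficients in Eq.~\eqref{Phi} therefore obey the same equations \cite{ACQR,EKMP},
\begin{equation}
\frac{\partial\ln f}{\partial\ln\mu}=\frac{\partial\ln f_T}{\partial\ln\mu}=\gamma_g(\mu,\zeta),\qquad
\frac{\partial\ln f}{\partial\ln\sqrt\zeta}=\frac{\partial\ln f_T}{\partial\ln\sqrt\zeta}=\tilde K_g(b,\mu).
\end{equation}
The Collins-Soper kernel $\tilde K_g$ cancels in $\cR$, including its nonperturbative part. Together with Eq.~\eqref{main}, this makes $A_D$ independent of $\sqrt s$, $K_\perp$, $z$ and $R$ at fixed $x$ and $b$. Data at different energies and transverse momenta can be added with no evolution correction.

The models used in Ref.~\cite{KMR} now give closed-form predictions. The Gaussian GSF of Refs.~\cite{fit1,fit2} is
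\begin{equation}
-\frac{2k}{M_p}f_{1T}^{\perp g}=2\sqrt{2e\,\frac{1-\rho}{\rho}}\;\mathcal N_g(x)\,f_{g/p}(x)\,
\frac{k\,e^{-k^2/\rho\langle k^2\rangle}}{\pi\langle k^2\rangle^{3/2}},
\end{equation}
and the unpolarized TMD is a Gaussian of width $\langle k^2\rangle$. The integrals \eqref{fdef} give
\begin{equation}\label{gauss}
A_D=\mathcal N_g(x)\,b\,\sqrt{\tfrac e2\,\rho^3(1-\rho)\langle k^2\rangle}\;e^{(1-\rho)\langle k^2\rangle b^2/4}.
\end{equation}
In the evolved model, taken from Ref.~\cite{EIKV}, the initial condition is $f_T=\frac b2\,\mathcal N_g\,f_{g/p}$, with $\mathcal N_g$ in GeV. The Sudakov factors of $f$ and $f_T$ differ only by the intrinsic widths, $\langle k^2\rangle=0.38$ GeV$^2$ and $\langle k_s^2\rangle=0.282$ GeV$^2$. Hence
\begin{equation}\label{evol}
A_D=\frac b2\,\mathcal N_g(x)\,e^{(\langle k^2\rangle-\langle k_s^2\rangle)b^2/4}.
\end{equation}
In both cases $A_D$ has the sign of $\mathcal N_g$, and evolution cannot reverse it. The opposite signs found with and without evolution in Ref.~\cite{KMR} reflect the different inputs for $\mathcal N_g$.

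\section{Numerical Results}\label{sec5}

All numbers in this section are direct evaluations of closed formulas. Table~\ref{tab1} lists $A_D$ for the five parameter sets of Ref.~\cite{KMR}. No parton densities or LDMEs are needed.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Set & SIDIS1 & SIDIS2 & SIDIS3 & TMD-a & TMD-b\\ \hline
$\mathcal N_g(0.1)$ & $0.037$ & $0.029$ & $0.135$ & $-0.0027$ & $-0.095$\\ \hline
$A_D$ (\%) & $0.70$ & $0.49$ & $0.59$ & $-0.14$ & $-4.9$\\ \hline
\end{tabular}
\caption{\label{tab1}The diagonal asymmetry at $x=0.1$ and $b=1$ GeV$^{-1}$, from Eqs.~\eqref{gauss} and \eqref{evol}.}
\end{table}

Next we quantify what the diagonal projection removes. Even without quarks, the Bessel-weighted asymmetry $A_B=\int d\phi\,F_n/\int d\phi\,F_U$ differs from $\cR$. Equation~\eqref{F} gives
\begin{equation}\label{AB}
A_B-\cR=\epsilon\;\frac{h_n-\cR h}{f+\epsilon h},\qquad
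\epsilon=\frac{\int d\phi\,\cB\cos2\phi}{\int d\phi\,\cA}.
\end{equation}
For a single channel and $w=1$, appendix~\ref{ap3} shows that at one loop
\begin{equation}\label{eps}
\epsilon_\nu=-\frac{\alpha_sC_A}{2\pi}\,a_\nu\,c_\nu .
\end{equation}
Here $a_\nu=B_\nu/A_\nu$ is the Born analyzing power, and $c_\nu$ is the second azimuthal harmonic of the soft radiation. Several channels are averaged with their Born cross sections. This coefficient is not suppressed by any power of $q_\perp/K_\perp$, and it grows as $\ln(1/R^2)$.

We evaluate it at the kinematics of Ref.~\cite{KMR}, namely $K_\perp=3$ GeV, $z=0.3$ and $J/\psi$ mass $M=3.1$ GeV. We take $R=0.4$ and $\alpha_s=0.3$. For the two channels that dominate there, Eqs.~\eqref{a1}, \eqref{a8}, \eqref{c1} and \eqref{c8} give
\begin{align}
{}^3S_1^{(1)}:&\quad a=-0.028,\quad c=0.83,\quad\epsilon=0.003,\nonumber\\
{}^1S_0^{(8)}:&\quad a=-0.79,\phantom{0}\quad c=0.68,\quad\epsilon=0.08 .
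\end{align}
The two values of $\epsilon$ differ by a factor of more than twenty, so $A_B$ depends on the LDMEs. The function $h_n$ has not been measured. If $|h_n/f|$ were $0.1$, the shift in the $^1S_0^{(8)}$ channel would be about $0.8\%$. This is as large as the whole signal of the three RHIC fits in Table~\ref{tab1}.

The projection costs little in statistics. Consider a small asymmetry, $w=1$ and an isotropic distribution of $\bm q_\perp$. The two asymmetries then have the same denominator. The numerator weight of $A_B$ is $2J_1(bq_\perp)\,\bm S\cdot(\hat{\bm z}\times\hat{\bm q}_\perp)$, and its mean square is the average of $2J_1^2(bq_\perp)$. The mean square of the numerator weight in Eq.~\eqref{main} is the average of $\frac12[1-J_0(2bq_\perp)]$. For a Gaussian distribution,
\begin{equation}
\frac{\mathrm{Var}\,A_D}{\mathrm{Var}\,A_B}=\frac{\sinh\xi}{2I_1(\xi)},\qquad \xi=\tfrac12b^2\langle q_\perp^2\rangle .
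\end{equation}
At $\xi=1$ the ratio is $1.04$, which is a $2\%$ increase in the error. The quark subtraction has a separate cost, which depends on the choice of $O$.

\section{Conclusion}\label{sec6}

We have shown that back-to-back $J/\psi$-jet photoproduction determines the ratio of the GSF to the unpolarized gluon TMD through Eq.~\eqref{main}. Earlier studies found numerically that the LDMEs and the quarks have little effect on the asymmetry. In $A_D$ they drop out identically, together with the soft radiation, the evolution kernel and the linearly polarized gluons, to all orders in $\alpha_s$. No other choice of directions achieves this. Equation~\eqref{lin} and the independence of $A_D$ from the hard kinematics allow the underlying assumption to be tested with the same data.

The result rests on the factorization formula \eqref{fact}. We have not computed the power corrections in $1/(bK_\perp)$, $1/(bM)$ and the jet radius. They affect every TMD analysis of this process and may be sizable at $K_\perp=3$ GeV. Since $A_D$ is constant at leading power, its variation with $K_\perp$ and $R$ would expose them at the EIC.

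\appendix
\section{Kinematics}\label{ap1}

Let $k_\gamma$ be the photon momentum and $M_\perp^2=M^2+K_\perp^2$. We use
\begin{equation}
x=\frac{P_\psi^++P_j^+}{P^+},\qquad z=\frac{P\cdot P_\psi}{P\cdot k_\gamma}.
\end{equation}
At leading power and $Q^2\to0$, the partonic invariants are
\begin{equation}
\hat s=\frac{M_\perp^2}{z}+\frac{K_\perp^2}{1-z},\qquad
\hat t=(k_\gamma-P_j)^2=-\frac{K_\perp^2}{1-z},\qquad
\hat u=(k_\gamma-P_\psi)^2=-(1-z)\hat s .
\end{equation}
We also define $m=M/K_\perp$, $\gamma=M_\perp/K_\perp$ and the rapidity difference $\Delta=y_\psi-y_j$. They satisfy
\begin{equation}
e^\Delta=\gamma\,\frac{1-z}{z},\qquad \sigma\equiv\frac{\hat s}{K_\perp^2}=1+\gamma^2+2\gamma\cosh\Delta .
\end{equation}

\section{Matrix elements for linearly polarized gluons}\label{ap2}

The analyzing power $a_\nu$ is the difference of the squared amplitudes for an incoming gluon polarized in and normal to the scattering plane, divided by their sum. For the CS state it is the ratio $2\mathcal B^{CS}_{U+L}/\mathcal A^{CS}_{U+L}$ of Eqs.~(28) and (29) of Ref.~\cite{DMPT}. At $Q=0$ this can be written as
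\begin{equation}\label{a1}
a\big({}^3S_1^{(1)}\big)=-\frac{2M^2\hat s\hat t\hat u}{\hat s^2(\hat s-M^2)^2+\hat t^2(\hat t-M^2)^2+\hat u^2(\hat u-M^2)^2}.
\end{equation}

The CO expressions are not printed there, so we derive the one for $^1S_0^{(8)}$. Take the photon (1) and both gluons (2, 3) as incoming, with $s_{ij}=(k_i+k_j)^2>0$, and work in the rest frame of the pair. The bosons have energies $\omega_i$ and spatial polarization vectors $\bm e_i$. Let $\bm d_i=\hat{\bm k}_i\times\bm e_i$ and $[\bm a,\bm b,\bm c]=\bm a\cdot(\bm b\times\bm c)$.

With the projector $\gamma_5(P_\psi\!\cdot\!\gamma+M)$, the diagram with the ordering $(i,j,k)$ along the quark line has a trace proportional to $[\bm e_i,\bm e_j,\bm e_k]+[\bm d_i,\bm e_j,\bm d_k]$. This is odd under reversal of the ordering, so only the antisymmetric color structure survives. Adding the two diagrams with a three-gluon vertex gives an amplitude proportional to
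\begin{align}
X={}&[\bm e_1,\bm e_2,\bm e_3]+[\bm d_1,\bm e_2,\bm d_3]+[\bm d_2,\bm e_1,\bm d_3]+[\bm d_2,\bm e_3,\bm d_1]\nonumber\\
&+\frac{2M}{s_{23}}\,\bm d_1\cdot\big\{2(\bm e_2\cdot\bm k_3)\,\bm e_3-2(\bm e_3\cdot\bm k_2)\,\bm e_2+(\bm e_2\cdot\bm e_3)(\bm k_2-\bm k_3)\big\}.
\end{align}
Let $\bm N$ be the unit normal to the plane of the momenta. We insert $\bm e_i=\bm N$ (denoted $\perp$) or $\bm e_i=\bm N\times\hat{\bm k}_i$ (denoted $\parallel$). We also use $2M\omega_1=M^2-s_{23}$ and its permutations, and the fact that $\Lambda=\bm N\cdot(\bm k_1\times\bm k_2)$ is cyclically symmetric. In units of $\Lambda/(2M\omega_1\omega_2\omega_3s_{23})$, the nonzero amplitudes are
\begin{align}
X_{\perp\perp\perp}&=-M^4+s_{12}^2+s_{13}^2+s_{23}^2,&
X_{\perp\parallel\parallel}&=M^4+s_{12}^2+s_{13}^2-s_{23}^2,\nonumber\\
X_{\parallel\perp\parallel}&=M^4+s_{12}^2-s_{13}^2+s_{23}^2,&
X_{\parallel\parallel\perp}&=M^4-s_{12}^2+s_{13}^2+s_{23}^2 .
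\end{align}
Their squares add up to $4(M^8+s_{12}^4+s_{13}^4+s_{23}^4)$, which reproduces the form of the known unpolarized result \cite{KLS}. The squares with gluon 2 in the plane, minus those with gluon 2 normal to it, give $8(M^4s_{13}^2-s_{12}^2s_{23}^2)$. Crossing to $(s_{12},s_{13},s_{23})=(\hat s,\hat t,\hat u)$, we obtain
\begin{equation}\label{a8}
a\big({}^1S_0^{(8)}\big)=\frac{2\,(M^4\hat t^2-\hat s^2\hat u^2)}{M^8+\hat s^4+\hat t^4+\hat u^4}.
\end{equation}

\section{Second harmonic of the soft radiation}\label{ap3}

Consider a soft gluon with transverse momentum $\bm k$. Let $y$ and $\varphi$ be its rapidity and azimuth relative to the jet, and put $y'=y-\Delta$. In the gluon channel, the emission probability is \cite{MY}
\begin{equation}
dN=\frac{\alpha_sC_A}{2\pi^2}\frac{d^2\bm k}{\bm k^2}\,dy\;W,\qquad
W^{(1)}=W_{pj},\qquad W^{(8)}=\tfrac12\big(W_{pj}+W_{p\psi}+W_{j\psi}-W_{\psi\psi}\big),
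\end{equation}
where
\begin{align}
W_{pj}&=\frac{e^y}{\cosh y-\cos\varphi},&
W_{j\psi}&=\frac{1+\gamma\cosh\Delta}{(\cosh y-\cos\varphi)(\gamma\cosh y'+\cos\varphi)},\nonumber\\
W_{p\psi}&=\frac{\gamma e^{y'}}{\gamma\cosh y'+\cos\varphi},&
W_{\psi\psi}&=\frac{m^2}{(\gamma\cosh y'+\cos\varphi)^2}.
\end{align}
A gluon outside the jet produces $\bm q_\perp=-\bm k$. Define $c=\int dy\,\frac{d\varphi}{2\pi}\,W\cos2\varphi$, integrated outside the jet. Since $\int_0^\infty dk\,J_2(bk)/k=1/2$, we have
\begin{equation}
\int\frac{d^2\bm k}{\bm k^2}\,e^{-i\bm b\cdot\bm k}\cos2\varphi=-\pi\cos2\phi .
\end{equation}
Relative to the Born term, $\cS_\nu\cJ_g$ thus contains $-(\alpha_sC_A/\pi)\,c_\nu\cos2\phi$. Inserting this in Eq.~\eqref{AB} gives Eq.~\eqref{eps}.

Reference~\cite{MY} evaluates the CO harmonic numerically, and analytically for $m\to0$. We need it at $m\simeq1$ and $\Delta\ne0$. All the angular integrals follow from
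\begin{equation}
\int\frac{d\varphi}{2\pi}\frac{\cos2\varphi}{\cosh\eta\mp\cos\varphi}=\frac{e^{-2\eta}}{\sinh\eta}\equiv F(\eta),\qquad\eta>0 .
\end{equation}
Near the jet axis the singular terms behave as $2/(y^2+\varphi^2)$. For $R\to0$, removing the cone is therefore equivalent to removing the strip $|y|<R/2$. With $Y=e^{-2|y|}$ we recover the known CS result \cite{Hatta,MY},
\begin{equation}\label{c1}
c^{(1)}=c_{pj}=\int_0^{e^{-R}}dY\,\frac{1+Y}{1-Y}=\ln\frac1{R^2}-1 .
\end{equation}

For the massive terms put $v=\gamma\sinh y'$. Then $\cosh\eta=\sqrt{v^2+\gamma^2}$, $\sinh\eta=\sqrt{v^2+m^2}$ and $F=2\sinh\eta+1/\sinh\eta-2\cosh\eta$. With $L=\ln(\gamma^2/m^2)$,
\begin{equation}
c_{p\psi}=\int dv\,F=\gamma^2L-1,\qquad
c_{\psi\psi}=-m^2\int dy'\,\frac{dF}{d\cosh\eta}=2-2m^2L .
\end{equation}
Partial fractions in $\cos\varphi$ give
\begin{equation}
c_{j\psi}=\int dy\,\frac{(1+\gamma\cosh\Delta)\,[F(|y|)+F(\eta)]}{\cosh y+\gamma\cosh y'} .
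\end{equation}
In terms of $Y$ the first term is rational. It equals $\ln(1/R^2)-T$, where
\begin{equation}
T=\frac{\ln(1+r)}{r}+r\ln\Big(1+\frac1r\Big),\qquad r=\frac{1+\gamma e^{\Delta}}{1+\gamma e^{-\Delta}} .
\end{equation}
The second term, symmetrized in $y'$, is $U=p\,p_m\int dv\,F/(v^2+p^2)$, with
\begin{equation}
p=\frac{\gamma(\gamma+\cosh\Delta)}{\sqrt\sigma},\qquad
p_m=\frac{1+\gamma\cosh\Delta}{\sqrt\sigma},\qquad
p_\gamma=\frac{\gamma\sinh\Delta}{\sqrt\sigma}.
\end{equation}
These obey $p_a^2=p^2-a^2$ for $a=m,\gamma$. Using
\begin{equation}
\int_{-\infty}^\infty\frac{dv}{(v^2+p^2)\sqrt{v^2+a^2}}=\frac1{p\,p_a}\ln\frac{p+p_a}{p-p_a},
\end{equation}
we find
\begin{equation}
U=2p\,p_mL+(1-2p_m^2)\ln\frac{\hat s}{M^2}+2p_mp_\gamma\ln\frac{\gamma+e^\Delta}{\gamma+e^{-\Delta}} .
\end{equation}
Collecting the four contributions,
\begin{equation}\label{c8}
c^{(8)}=\ln\frac1{R^2}-2+\frac12\Big[(\gamma^2+2m^2)L-T+U\Big].
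\end{equation}
For $m\to0$ and $\Delta=0$, the separate contributions reduce to the limits given in Ref.~\cite{MY}. At the kinematics of section~\ref{sec5}, $L=0.661$, $T=1.293$ and $U=0.213$, so that $c^{(8)}=\ln(1/R^2)-1.15$.

\begin{thebibliography}{99}
\bibitem{Sivers} D.~W.~Sivers, Phys. Rev. D \textbf{41}, 83 (1990).
\bibitem{MR} P.~J.~Mulders and J.~Rodrigues, Phys. Rev. D \textbf{63}, 094021 (2001).
\bibitem{Burkardt} M.~Burkardt, Phys. Rev. D \textbf{69}, 091501 (2004).
\bibitem{fit1} U.~D'Alesio, F.~Murgia and C.~Pisano, JHEP \textbf{09}, 119 (2015).
\bibitem{fit2} U.~D'Alesio, C.~Flore, F.~Murgia, C.~Pisano and P.~Taels, Phys. Rev. D \textbf{99}, 036013 (2019).
\bibitem{KMR} R.~Kishore, A.~Mukherjee and S.~Rajesh, arXiv:1908.03698.
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D \textbf{51}, 1125 (1995).
\bibitem{DMPT} U.~D'Alesio, F.~Murgia, C.~Pisano and P.~Taels, arXiv:1908.00446.
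\bibitem{JMR} A.~Jana, A.~Mukherjee and S.~Rajesh, arXiv:2606.31124.
\bibitem{Hatta} Y.~Hatta, B.-W.~Xiao, F.~Yuan and J.~Zhou, Phys. Rev. Lett. \textbf{126}, 142001 (2021); Phys. Rev. D \textbf{104}, 054037 (2021).
\bibitem{MY} L.~Maxia and F.~Yuan, arXiv:2403.02097.
\bibitem{Caucal} P.~Caucal, F.~Salazar, B.~Schenke and R.~Venugopalan, JHEP \textbf{11}, 169 (2022).
\bibitem{dC} R.~F.~del Castillo, M.~G.~Echevarria, Y.~Makris and I.~Scimemi, JHEP \textbf{01}, 088 (2021).
\bibitem{KRST} Z.-B.~Kang, J.~Reiten, D.~Y.~Shao and J.~Terry, JHEP \textbf{05}, 286 (2021).
\bibitem{EGS} M.~G.~Echevarria, P.~A.~Gutierrez Garc\'ia and I.~Scimemi, arXiv:2603.00375.
\bibitem{KXZZ} Z.-B.~Kang, H.~Xing, F.~Zhao and Y.~Zhou, arXiv:2608.30492.
\bibitem{LZ} S.~Lin and J.~Zhou, arXiv:2609.02280.
\bibitem{BGMP} D.~Boer, L.~Gamberg, B.~Musch and A.~Prokudin, JHEP \textbf{10}, 021 (2011).
\bibitem{MT} E.~M.~Metodiev and J.~Thaler, Phys. Rev. Lett. \textbf{120}, 241602 (2018).
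\bibitem{shape} M.~G.~Echevarria, JHEP \textbf{10}, 144 (2019); S.~Fleming, Y.~Makris and T.~Mehen, JHEP \textbf{04}, 122 (2020).
\bibitem{narrow} T.~Becher, M.~Neubert, L.~Rothen and D.~Y.~Shao, Phys. Rev. Lett. \textbf{116}, 192001 (2016); Y.-T.~Chien, D.~Y.~Shao and B.~Wu, JHEP \textbf{11}, 025 (2019).
\bibitem{LRVY} X.~Liu, F.~Ringer, W.~Vogelsang and F.~Yuan, Phys. Rev. Lett. \textbf{122}, 192003 (2019).
\bibitem{Musch} B.~U.~Musch, P.~H\"agler, M.~Engelhardt, J.~W.~Negele and A.~Sch\"afer, Phys. Rev. D \textbf{85}, 094510 (2012).
\bibitem{Salam} G.~P.~Salam, Eur. Phys. J. C \textbf{67}, 637 (2010).
\bibitem{CV} M.~Copeland and I.~Vitev, arXiv:2605.30441.
\bibitem{ACQR} S.~M.~Aybat, J.~C.~Collins, J.-W.~Qiu and T.~C.~Rogers, Phys. Rev. D \textbf{85}, 034043 (2012).
\bibitem{EKMP} M.~G.~Echevarria, T.~Kasemets, P.~J.~Mulders and C.~Pisano, JHEP \textbf{07}, 158 (2015).
\bibitem{EIKV} M.~G.~Echevarria, A.~Idilbi, Z.-B.~Kang and I.~Vitev, Phys. Rev. D \textbf{89}, 074013 (2014).
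\bibitem{KLS} P.~Ko, J.~Lee and H.~S.~Song, Phys. Rev. D \textbf{54}, 4312 (1996).
\end{thebibliography}
\end{document}
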